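\documentclass[10pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\DPI}{DPI}

\title{Directed Poincar\'e inequalities\\ for negatively dependent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed Poincar\'e inequality bounds the distance of a function from the set of increasing functions by the size of its local violations of monotonicity. The existing theory concerns product measures, and we extend it to dependent ones. We show that the inequality holds under every external field, with the constant of the product case, exactly when the measure is log-submodular. The same is true for its entropic version. For a general spin system we give a sharp Dobrushin-type condition in which only the positive correlations appear. For strongly log-concave measures we prove a nonlinear Bochner inequality, which covers arbitrary interval constraints on the partial derivatives. As applications, we obtain monotonicity testers with $O(n/\varepsilon)$ queries for unknown negatively dependent distributions, and monotone couplings of strongly Rayleigh measures that are controlled by an independent sprinkling.
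\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\mu$ is a probability measure on $\Omega=\{0,1\}^n$ with support $\X$. We identify points of $\Omega$ with subsets of $[n]$, and write $x+i$ and $x-i$ for adding and removing an element. An \emph{edge} is a pair $e=(x,y)\in\X^2$ with $y=x+i$ for some $i\notin x$. For $f\colon\Omega\to\R$ we set
\[
c_e=\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)},\qquad d_ef=f(x)-f(y).
\]
The Dirichlet form of the heat-bath Glauber dynamics and its directed part are
\[
\en(f)=\sum_e c_e\,(d_ef)^2,\qquad \en^-(f)=\sum_e c_e\,(d_ef)_+^2 .
\]
Thus $\en^-$ only charges the edges along which $f$ decreases. Let $\K$ be the cone of increasing functions on $\Omega$, where ``increasing'' is always meant in the weak sense. We say that $\mu$ satisfies the \emph{directed Poincar\'e inequality} $\DPI(\kappa)$ if
\begin{equation}\label{eq:dpi}
\kappa\,\inf_{g\in\K}\E_\mu\big[(f-g)^2\big]\le\en^-(f)\qquad\text{for all }f\colon\Omega\to\R .
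\end{equation}
Replacing $\K$ by the constants and $\en^-$ by $\en$ gives the usual Poincar\'e inequality.

\paragraph*{Directed isoperimetry}
For Boolean functions and the uniform measure, an inequality of this type underlies the monotonicity tester of Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS}. Directed versions of the inequalities of Margulis and Talagrand followed in \cite{CS,KMS}. Ferreira Pinto \cite{FP} introduced an analytic approach on the solid cube, based on a one-sided heat equation. Fei and Ferreira Pinto \cite{FFP} used it to prove $\DPI(1)$ for the uniform measure on $\Omega$, and deduced spectral gap bounds for the censored random walks of Ding and Mossel \cite{DM}.

\paragraph*{Beyond product measures}
The testing results extend to product measures \cite{AC,CDJS}, and \cite{CDJS} also treats general bounds on the partial derivatives. The usual proofs repair the function one coordinate at a time, and use independence to show that a repair does no harm in the other directions. Some hypothesis on $\mu$ is needed: under an arbitrary distribution, testing monotonicity requires exponentially many queries \cite{HK}. This leaves the problem of deciding which dependent measures satisfy a dimension-free directed inequality. To our knowledge, no answer was available even for high-temperature Ising models or for determinantal measures.

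One might expect \eqref{eq:dpi} to require weak dependence, as the usual Poincar\'e inequality does. We show that only positive dependence is an obstruction.

\paragraph*{Our contribution and organization of the paper}
Recall that $\mu$ is \emph{log-submodular}, or satisfies the negative lattice condition \cite{Pem}, if
\[
\mu(x\cap y)\,\mu(x\cup y)\le\mu(x)\,\mu(y)\qquad\text{for all }x,y\in\Omega .
\]
This class contains the antiferromagnetic Ising model on any graph at any temperature. It also contains all strongly Rayleigh measures, among them the determinantal measures with Hermitian kernel \cite{BBL}. A \emph{tilt} of $\mu$ is a probability measure proportional to $e^{h\cdot x}\mu(x)$ with $h\in\R^n$. The next statement summarizes our main results.

\begin{theorem}[Cf.\ Theorems \ref{thm:general}, \ref{thm:nlc} and \ref{thm:slc}]
Suppose that $\X$ is order-convex (Assumption \ref{ass:convex}).
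\begin{itemize}
\item Every tilt of $\mu$ satisfies $\DPI(1)$ if and only if $\mu$ is log-submodular.
\item Let $R_{ij}$ be the largest positive part of the correlation between $x_i$ and $x_j$ given the other coordinates, with $R_{ii}=0$. If the operator norm $\|R\|$ is less than $1$, then $\mu$ satisfies $\DPI(1-\|R\|)$.
\item If $\mu$ is a marginal of a homogeneous strongly log-concave measure, then for all closed intervals $I_1,\dots,I_n$ containing $0$ and all $f$ there is a function $g$, with $i$-th partial derivative everywhere in $I_i$, such that
\[
\E_\mu\big[(f-g)^2\big]\le\E_\mu\Big[\sum_{i\in x}\dist\big(f(x)-f(x-i),I_i\big)^2\Big].
\]
\end{itemize}
The constants cannot be improved.
\end{theorem}

In particular, the directed inequality survives the antiferromagnetic phase transition with no loss in the constant, even when the ordinary spectral gap is exponentially small. The paper is organized as follows.
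\begin{itemize}
\item In Section \ref{sec:prelim} we reduce inequalities like \eqref{eq:dpi} to a lower bound on the gradient of the energy.
\item In Section \ref{sec:bochner} we prove the two estimates that give such lower bounds. Both rest on the fact that a mixed second difference does not depend on the order of the two directions, so that its sign can still be compared after monotone maps are applied to the first differences.
\item In Section \ref{sec:appl} we deduce the theorems above, together with an entropic version of the first one.
\item In Section \ref{sec:cons} we turn to testing, spectral gaps and monotone couplings.
\end{itemize}

\section{Preliminaries and main criterion}\label{sec:prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\mu)$. Our results on \eqref{eq:dpi} are stated under the following condition.

\begin{assumption}\label{ass:convex}
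The support is order-convex: if $x\subseteq y\subseteq z$ and $x,z\in\X$, then $y\in\X$.
\end{assumption}

This holds for every measure with full support. It also holds for every log-submodular measure, since $y'=x\cup(z\setminus y)$ satisfies $\mu(y)\mu(y')\ge\mu(x)\mu(z)$.

Let $E_i$ be the set of edges in direction $i$. For $\alpha\colon E_i\to\R$ we define $\delta_i\alpha\in L^2(\mu)$ by
\[
\delta_i\alpha(x)=\frac{c_e\alpha_e}{\mu(x)},\qquad \delta_i\alpha(y)=-\frac{c_e\alpha_e}{\mu(y)}\qquad\text{for }e=(x,y)\in E_i,
\]
and by $\delta_i\alpha=0$ at the points that lie on no edge of $E_i$. As $c_e(1/\mu(x)+1/\mu(y))=1$, we have
\begin{equation}\label{eq:delta}
d_e(\delta_i\alpha)=\alpha_e\quad(e\in E_i),\qquad
\langle\delta_i\alpha,g\rangle=\sum_{e\in E_i}c_e\alpha_e\,d_eg,\qquad
\|\delta_i\alpha\|^2=\sum_{e\in E_i}c_e\alpha_e^2 .
\end{equation}

Our criterion is the known fact that a Polyak--\L ojasiewicz inequality implies quadratic growth, see e.g.\ \cite{KNS}. We give the proof to keep track of the constant.

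\begin{lemma}\label{lem:criterion}
Let $\F\colon L^2(\mu)\to[0,\infty)$ be $C^1$, and suppose that $\|\nabla\F\|^2\ge4\kappa\F$ for some $\kappa>0$. Then $\kappa\dist(f,\{\F=0\})^2\le\F(f)$ for all $f$.
\end{lemma}

\begin{proof}
Fix $0<a<\sqrt\kappa$ and let $g$ minimize the coercive function $\sqrt{\F(g)}+a\|g-f\|$. If $\F(g)>0$, minimality gives $\|\nabla\sqrt\F(g)\|\le a$, which contradicts the hypothesis. So $\F(g)=0$, and comparison with $f$ yields $a\|g-f\|\le\sqrt{\F(f)}$. Now let $a\to\sqrt\kappa$.
\end{proof}

The lemma produces functions on $\X$, which we need to extend to $\Omega$. Let $I=(I_1,\dots,I_n)$ be closed intervals containing $0$, possibly unbounded, and define
\begin{align*}
\K_I&=\{g\colon\Omega\to\R\mid g(x+i)-g(x)\in I_i\text{ whenever }i\notin x\},\\
D(x,y)&=\sum_{i\in x\setminus y}\sup I_i-\sum_{i\in y\setminus x}\inf I_i\in[0,\infty].
\end{align*}
Then $D$ satisfies the triangle inequality, and $g\in\K_I$ if and only if $g(x)-g(y)\le D(x,y)$ for all $x,y$.

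\begin{lemma}\label{lem:extension}
If $g\colon\X\to\R$ satisfies $g(x)-g(y)\le D(x,y)$ for all $x,y\in\X$, then it extends to an element of $\K_I$.
\end{lemma}

\begin{proof}
Take the truncated McShane extension $x\mapsto\min\{\max g,\ \min_{y\in\X}[g(y)+D(x,y)]\}$.
\end{proof}

For $I_i=[0,\infty)$ we have $\K_I=\K$. Under Assumption \ref{ass:convex}, two comparable points of $\X$ are joined by a monotone path of edges. Hence every $g$ with $\en^-(g)=0$ agrees on $\X$ with an element of $\K$.

\section{Nonlinear Bochner inequalities}\label{sec:bochner}

In our applications $\nabla\F$ is a sum of one term per coordinate. When its square is expanded, the diagonal terms reproduce $\F$, and the task is to bound the other terms from below. For quadratic $\F$ this is Bochner's method for the spectral gap, see \cite{BCDP}. For $\en^-$ and the uniform measure it is the approach of \cite{FFP}.

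\subsection{Two-dimensional faces}

For $i\ne j$, an \emph{$ij$-face} is a set of four points of $\Omega$ obtained by fixing all coordinates except $x_i$ and $x_j$. If such a face $Q$ is contained in $\X$, let $\rho_Q$ be the correlation coefficient of $x_i$ and $x_j$ under $\mu(\cdot\mid Q)$.

\begin{definition}
The symmetric matrix $R$ is given by $R_{ii}=0$ and, for $i\ne j$, by
\[
R_{ij}=\max\big(\{0\}\cup\{\rho_Q\mid Q\subseteq\X\text{ is an $ij$-face}\}\big).
\]
\end{definition}

Write $p_{st}$ for the mass of the point of $Q$ with $(x_i,x_j)=(s,t)$. Then
\begin{equation}\label{eq:rho}
\rho_Q=\frac{p_{00}p_{11}-p_{10}p_{01}}{\sqrt{(p_{00}+p_{10})(p_{11}+p_{01})(p_{00}+p_{01})(p_{11}+p_{10})}} .
\end{equation}
So $R=0$ for log-submodular measures. The converse holds under Assumption \ref{ass:convex}. Indeed, if $x\cap y$ and $x\cup y$ lie in $\X$, so does the subcube between them, and on a cube the submodularity of $\log\mu$ can be checked on two-dimensional faces.

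\begin{lemma}\label{lem:face}
Suppose that Assumption \ref{ass:convex} holds. Let $f\colon\X\to\R$, let $i\ne j$, and let $\Phi,\Psi\colon\R\to[0,\infty)$ be increasing. Set $\alpha_e=\Phi(d_ef)$ for $e\in E_i$ and $\beta_e=\Psi(d_ef)$ for $e\in E_j$. Then
\[
\langle\delta_i\alpha,\delta_j\beta\rangle\ge-R_{ij}\,\|\delta_i\alpha\|\,\|\delta_j\beta\| .
\]
\end{lemma}

\begin{proof}
Put $F=\delta_i\alpha$ and $G=\delta_j\beta$. For an $ij$-face $Q$, let $\langle\cdot,\cdot\rangle_Q$ be the contribution of $Q\cap\X$ to the inner product. The $ij$-faces partition $\Omega$, so by Cauchy--Schwarz it suffices to show that
\begin{equation}\label{eq:oneface}
\langle F,G\rangle_Q\ge-R_{ij}\|F\|_Q\|G\|_Q .
\end{equation}
Label the points of $Q$ by $(x_i,x_j)$. Since $\alpha,\beta\ge0$, the product $FG$ can be negative only at $10$ or $01$, and only if both $00$ and $11$ lie in $\X$. In that case $Q\subseteq\X$. This proves \eqref{eq:oneface} when $Q\not\subseteq\X$.

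Now let $Q\subseteq\X$. Let $\xi_i,\xi_j$ be the coordinates $x_i,x_j$ normalized to have mean $0$ and variance $1$ under $\mu(\cdot\mid Q)$. Write $\rho=\rho_Q\in(-1,1)$ and
\[
\chi(s,t)=\frac{(-1)^{s+t}}{p_{st}},\qquad
u_i=\frac{\rho\xi_j-\xi_i}{\sqrt{\mu(Q)(1-\rho^2)}},\qquad
u_j=\frac{\rho\xi_i-\xi_j}{\sqrt{\mu(Q)(1-\rho^2)}} .
\]
Then $u_i,u_j$ are unit vectors with $\langle u_i,u_j\rangle_Q=-\rho$, and $\chi$ is orthogonal to all affine functions. Hence $\{\chi,u_i\}$ is an orthogonal basis of the orthogonal complement of the functions of $x_j$. This complement contains $F$, which has mean zero on each edge in direction $i$. Likewise, $G$ lies in the span of $\chi$ and $u_j$. Therefore $\langle F,G\rangle_Q=A+B$, where
\[
A=\frac{\langle F,\chi\rangle_Q\langle G,\chi\rangle_Q}{\|\chi\|_Q^2},\qquad
B=-\rho\,\langle F,u_i\rangle_Q\langle G,u_j\rangle_Q .
\]

\subparagraph*{Term A} By the first identity in \eqref{eq:delta},
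\[
\langle F,\chi\rangle_Q=\Phi(f_{00}-f_{10})-\Phi(f_{01}-f_{11}),\qquad
\langle G,\chi\rangle_Q=\Psi(f_{00}-f_{01})-\Psi(f_{10}-f_{11}).
\]
In both expressions the first argument minus the second equals $f_{00}-f_{10}-f_{01}+f_{11}$. As $\Phi$ and $\Psi$ are increasing, $A\ge0$.

\subparagraph*{Term B} Since $F$ is orthogonal to the functions of $x_j$, the number $\langle F,u_i\rangle_Q$ is a positive multiple of $-\langle F,x_i\rangle_Q$. This is nonnegative because $F\le0$ where $x_i=1$. In the same way $\langle G,u_j\rangle_Q\ge0$. Thus $B\ge-\rho_+\|F\|_Q\|G\|_Q$, and \eqref{eq:oneface} follows.
\end{proof}

\subsection{Links of rank two}

Following \cite{ALOV2,BH}, a measure $\mu$ on the $r$-element subsets of $[n]$ is called \emph{strongly log-concave} if its generating polynomial is Lorentzian. Explicitly, this means that:
\begin{enumerate}
\item $\X$ is the set of bases of a matroid;
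\item for each $T\subseteq[n]$ with $|T|=r-2$, the symmetric matrix $w$ indexed by $[n]\setminus T$, with $w_{aa}=0$ and $w_{ab}=\mu(T+a+b)$ for $a\neq b$, has at most one positive eigenvalue.
\end{enumerate}
The next lemma localizes to links of rank two, as in Garland's method \cite{Gar}. The nonlinearities may now change sign.

\begin{lemma}\label{lem:link}
Let $\mu$ be strongly log-concave, and let $\Phi_1,\dots,\Phi_n\colon\R\to\R$ be continuous and increasing with $\Phi_i(0)=0$. Given a function $f$ on $\X$ and a function $\psi$ on the $(r-1)$-element sets, put
\[
F(x,i)=\Phi_i\big(f(x)-\psi(x-i)\big)\qquad(x\in\X,\ i\in x).
\]
Suppose that for every $(r-1)$-element set $S$
\begin{equation}\label{eq:balance}
\sum_{i\notin S:\,S+i\in\X}\mu(S+i)\,F(S+i,i)=0 .
\end{equation}
Then
\[
\E_\mu\Big[\Big(\sum_{i\in x}F(x,i)\Big)^2\Big]\ge\E_\mu\Big[\sum_{i\in x}F(x,i)^2\Big].
\]
\end{lemma}

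\begin{proof}
We may assume $r\ge2$. The difference between the two sides is $\sum_{|T|=r-2}C_T$, where
\[
C_T=\sum_{a,b}w_{ab}F_{ab}F_{ba},\qquad F_{ab}=F(T+a+b,a),
\]
and the sum runs over ordered pairs with $w_{ab}>0$. Fix $T$ with $w\ne0$, and write $f_{ab}=f(T+a+b)$ and $\psi_a=\psi(T+a)$. Then $F_{ab}=\Phi_a(f_{ab}-\psi_b)$, and \eqref{eq:balance} says that $\sum_aw_{ab}F_{ab}=0$ for every $b$.

For $t\in\R$ let $u_a=\Phi_a(\psi_a-t)$. The quantity $u^{\mathsf T}w\mathbf 1$ is continuous in $t$, nonnegative for very negative $t$ and nonpositive for large $t$. Choose $t$ so that it vanishes. Since $\mathbf 1^{\mathsf T}w\mathbf 1>0$ and $w$ has at most one positive eigenvalue, we obtain $u^{\mathsf T}wu\le0$.

Next, consider
\[
F_{ab}-u_a=\Phi_a(f_{ab}-\psi_b)-\Phi_a(\psi_a-t).
\]
The difference of the two arguments is $f_{ab}-\psi_a-\psi_b+t$, which is symmetric in $a$ and $b$. Hence $(F_{ab}-u_a)(F_{ba}-u_b)\ge0$. We sum this against $w_{ab}$. The mixed terms vanish by \eqref{eq:balance}, and we are left with $C_T+u^{\mathsf T}wu\ge0$. So $C_T\ge0$.
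\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Spin systems with weak positive correlations}

\begin{theorem}\label{thm:general}
If Assumption \ref{ass:convex} holds and $\|R\|<1$, then $\mu$ satisfies $\DPI(1-\|R\|)$.
\end{theorem}

\begin{remark}[Comparison with \cite{Wu,Kas}]
The usual Poincar\'e inequality holds under Dobrushin's condition \cite{Wu}, and also follows from bounds on the angles between subspaces, as in \cite{Kas}. These criteria count interactions of both signs. Here the negative ones can be arbitrarily strong.
\end{remark}

\subsubsection{Proof of Theorem \ref{thm:general}}
Let $F_i=\delta_i\alpha$ with $\alpha_e=(d_ef)_+$. By \eqref{eq:delta}, we have $\nabla\en^-(f)=2\sum_iF_i$ and $\en^-(f)=\sum_i\|F_i\|^2$. Lemma \ref{lem:face} gives
\[
\Big\|\sum_iF_i\Big\|^2\ge\sum_i\|F_i\|^2-\sum_{i\ne j}R_{ij}\|F_i\|\|F_j\|\ge(1-\|R\|)\,\en^-(f).
\]
We conclude by Lemmas \ref{lem:criterion} and \ref{lem:extension}. \qed

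\subsubsection{Examples}\label{sec:examples}

\paragraph*{Two spins}
Let $n=2$, and let $\mu$ have full support and correlation $\rho\ge0$. Take $f=-(\xi_1+\xi_2)$, with $\xi_1,\xi_2$ the normalized coordinates. The law of $x$ given $x_i=1$ stochastically dominates its law given $x_i=0$, so $\Cov_\mu(f,g)\le0$ for all $g\in\K$. Therefore
\begin{equation}\label{eq:two}
\inf_{g\in\K}\|f-g\|^2=\Var_\mu f=2(1+\rho),\qquad\en^-(f)=\en(f)=2(1-\rho^2).
\end{equation}
As $\|R\|=\rho$, the constant in Theorem \ref{thm:general} is attained for every value of $\|R\|$.

\paragraph*{Ising model}
Let $\mu\propto\exp\big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i\big)$, where $\sigma_i=2x_i-1$. On an $ij$-face put $a=\sqrt{p_{00}p_{11}}$ and $b=\sqrt{p_{10}p_{01}}$, so that $a/b=e^{2J_{ij}}$. By Cauchy--Schwarz, the denominator in \eqref{eq:rho} is at least $(a+b)^2$. It follows that
\[
R_{ij}\le\tanh\big((J_{ij})_+\big).
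\]
So Theorem \ref{thm:general} applies whenever the ferromagnetic part of $J$ has operator norm less than $1$, whatever the fields and the antiferromagnetic couplings are.

This threshold is sharp. Consider the Curie--Weiss model $J_{ij}=\beta/n$, $h=0$, with $n$ odd, and let $f$ be the indicator of $\{\sum_i\sigma_i<0\}$. By the FKG inequality its squared distance from $\K$ is $1/4$. On the other hand $\en^-(f)\le n\,\mu(\sum_i\sigma_i=-1)$, which is exponentially small for $\beta>1$.

\subsection{Log-submodular measures}

Let $\phi$ be a $C^2$ convex function on an open interval. We call it \emph{admissible} if
\[
B_\phi(s,t)=\phi(s)-\phi(t)-\phi'(t)(s-t)
\]
is jointly convex. This is the usual condition for the tensorization of $\phi$-entropies \cite{Cha}, and it holds for $s^2$ on $\R$ and for $s\log s$ on $(0,\infty)$. For an edge $e=(x,y)$, let $\E_e$ be the expectation under $\mu(\cdot\mid\{x,y\})$ and set
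\[
H_e^\phi(f)=\big(\mu(x)+\mu(y)\big)\big(\E_e[\phi(f)]-\phi(\E_ef)\big).
\]

\begin{theorem}\label{thm:nlc}
Under Assumption \ref{ass:convex}, the following are equivalent.
\begin{enumerate}
\item The measure $\mu$ is log-submodular.
\item Every tilt of $\mu$ satisfies $\DPI(1)$.
\item Every tilt of $\mu$ has the following property. For all admissible $\phi$ and all $f$ with values in the domain of $\phi$, there is $g\in\K$ with the same mean as $f$ such that
\begin{equation}\label{eq:entropy}
\E\big[B_\phi(f,g)\big]\le\sum_{e:\,d_ef>0}H_e^\phi(f).
\end{equation}
\end{enumerate}
\end{theorem}

When $\phi(s)=s\log s$ and $f$ is a positive probability density, the left side of \eqref{eq:entropy} is the relative entropy of $f\mu$ with respect to $g\mu$. So \eqref{eq:entropy} is a directed form of the tensorization of entropy.

\begin{remark}[Comparison with \cite{GGLRS,FFP}]
For the uniform measure on an order-convex set, $\DPI(1)$ already follows from \cite{FFP}, by extending $f$ with very large values above the set and very small values elsewhere. This device does not reach soft interactions or determinantal weights. Our proof of \eqref{eq:entropy} follows the coordinate-by-coordinate scheme of \cite{GGLRS}, with conditional averaging in place of sorting.
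\end{remark}

\subsubsection{Proof of Theorem \ref{thm:nlc}}
For $g\colon\X\to\R$, let $\Pi_ig$ be obtained by replacing $g$ with $\E_eg$ on every edge $e\in E_i$ such that $d_eg>0$. Equivalently, $\Pi_ig=g-\delta_i\alpha$ with $\alpha_e=(d_eg)_+$. We also set
\[
W_j(g)=\sum_{e\in E_j}c_e\,(d_eg)_+ .
\]

\begin{lemma}\label{lem:repair}
If $\mu$ is log-submodular, then $W_i(\Pi_ig)=0$, and $W_j(\Pi_ig)\le W_j(g)$ for all $j\ne i$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $g_s=g-s\,\delta_i\alpha$ with $0\le s\le1$. For $s<1$ and $e\in E_i$ we have $\alpha_e=(d_eg_s)_+/(1-s)$. The function $s\mapsto W_j(g_s)$ is continuous and piecewise linear. By \eqref{eq:delta}, outside a finite set its derivative is $-\langle\delta_i\alpha,\delta_j\beta\rangle$, where $\beta_e=\mathbf 1_{\{d_eg_s>0\}}$. This is nonpositive by Lemma \ref{lem:face} applied to $g_s$, because $R=0$.
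\end{proof}

Consequently, if we define
\begin{equation}\label{eq:sweep}
g_0=f,\qquad g_i=\Pi_ig_{i-1}\quad(1\le i\le n),
\end{equation}
then $\en^-(g_n)=0$. So $g_n$ extends to an increasing function, and it has the same mean as $f$.

\subparagraph*{Implication $1\Rightarrow3$}
Log-submodularity is preserved by tilting, so it is enough to treat $\mu$ itself. We claim that for every $g$ with values in the domain of $\phi$
\begin{equation}\label{eq:step}
\E_\mu[B_\phi(f,\Pi_ig)]\le\E_\mu[B_\phi(f,g)]+\sum_{e\in E_i:\,d_ef>0}H^\phi_e(f).
\end{equation}
Summing this along \eqref{eq:sweep} gives \eqref{eq:entropy} with $g=g_n$.

To prove \eqref{eq:step}, we only need to consider an edge $e\in E_i$ with $d_eg>0$. Put $m=\E_eg$. If $d_ef>0$, then by joint convexity
\[
\E_e[B_\phi(f,m)]=\E_e[\phi(f)]-\phi(\E_ef)+B_\phi(\E_ef,m)\le\E_e[\phi(f)]-\phi(\E_ef)+\E_e[B_\phi(f,g)].
\]
If $d_ef\le0$, then $f$ and $g$ are oppositely ordered on $e$. Convexity of $B_\phi$ in its second argument gives
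\[
\E_e[B_\phi(f,g)]-\E_e[B_\phi(f,m)]\ge\phi''(m)\,\E_e[(m-f)(g-m)]\ge0 .
\]
This proves \eqref{eq:step}.

\subparagraph*{Implication $3\Rightarrow2$}
For $\phi(s)=s^2$ we have $B_\phi(s,t)=(s-t)^2$ and $H^\phi_e(f)=c_e(d_ef)^2$.

\subparagraph*{Implication $2\Rightarrow1$}
If $\mu$ is not log-submodular, there is an $ij$-face $Q\subseteq\X$ with $\rho=\rho_Q>0$. Keep $h_i=h_j=0$ and send the other fields to $\pm\infty$, with signs chosen so that the mass of $Q$ tends to $1$. The conditional law on $Q$ does not change. Let $f=-(\xi_i+\xi_j)$, normalized with respect to this law. By \eqref{eq:two}, the squared distance of $f$ from $\K$ is asymptotically at least $2(1+\rho)$, while $\en^-(f)\to2(1-\rho^2)$. So $\DPI(1)$ fails for some tilt. \qed

\subsection{Strongly log-concave measures}

Here we consider marginals, on the first $n$ coordinates, of homogeneous strongly log-concave measures on $\{0,1\}^N$ with $N\ge n$. Examples are the uniform measure on the bases of a matroid \cite{ALOV2}, the uniform measure on its independent sets \cite{ALOV3,BH}, and all strongly Rayleigh measures, through their symmetric homogenization \cite{BBL}.

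\begin{theorem}\label{thm:slc}
Let $\mu$ be a marginal of a strongly log-concave measure, and let $I_1,\dots,I_n$ be closed intervals containing $0$. Then for every $f\colon\Omega\to\R$
\begin{equation}\label{eq:slc}
\inf_{g\in\K_I}\|f-g\|^2\le\E_\mu\Big[\sum_{i\in x}\dist\big(f(x)-f(x-i),I_i\big)^2\Big],
\end{equation}
and the infimum is attained.
\end{theorem}

\begin{remark}[Comparison with \cite{ALOV2}]
Take $\mu$ homogeneous of degree $r$ and all $I_i=\{0\}$, and optimize over the values of $f$ on the $(r-1)$-element sets. Then \eqref{eq:slc} is the theorem of Anari, Liu, Oveis Gharan and Vinzant that the bases-exchange walk has spectral gap at least $1/r$. The choice $I_i=[-1,1]$ gives approximation by Lipschitz functions. Half-lines give monotonicity with any prescribed pattern of signs. The constant $1$ is optimal: equality holds for the uniform measure on $\{\{1\},\{2\}\}$ with $f=x_1-x_2$ and $I_1=I_2=\{0\}$.
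\end{remark}

\subsubsection{Proof of Theorem \ref{thm:slc}}
We first reduce to the case $N=n$. Regard $f$ as a function on $\{0,1\}^N$ that ignores the last $N-n$ coordinates, and assign the interval $\{0\}$ to these. The right side of \eqref{eq:slc} does not change, and every function satisfying the constraints ignores those coordinates too.

So let $\mu$ be strongly log-concave of degree $r\geq 1$. For $f\in L^2(\mu)$ define
\[
\F(f)=\min_\psi\ \E_\mu\Big[\sum_{i\in x}\dist\big(f(x)-\psi(x-i),I_i\big)^2\Big],
\]
where $\psi$ ranges over the functions on $(r-1)$-element sets. Clearly $\F(f)$ is at most the right side of \eqref{eq:slc}.

Consider the Euclidean space of arrays indexed by the pairs $(x,i)$ with $i\in x\in\X$, with weights $\mu(x)$. In this space, $\F(f)$ is the squared distance from the array $(f(x))$ to the polyhedron of arrays $(\psi(x-i)+s_{x,i})$ with $s_{x,i}\in I_i$. Hence the minimum is attained and $\F$ is $C^1$. Let $\Phi_i(s)$ be $s$ minus its projection onto $I_i$, and define $F$ as in Lemma \ref{lem:link} from a minimizing $\psi$. Then $F$ is the residual of the projection onto the polyhedron, so that
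\[
\F(f)=\E_\mu\Big[\sum_{i\in x}F(x,i)^2\Big],\qquad\nabla\F(f)(x)=2\sum_{i\in x}F(x,i).
\]
The first-order condition for $\psi$ is exactly \eqref{eq:balance}. Thus Lemma \ref{lem:link} gives $\|\nabla\F\|^2\ge4\F$. By Lemma \ref{lem:criterion}, there is $g\colon\X\to\R$ with $\F(g)=0$ and $\|f-g\|^2\le\F(f)$.

Since $\F(g)=0$, we have $g(S+a)-g(S+b)\le\sup I_a-\inf I_b$ whenever $S+a$ and $S+b$ are bases. By the exchange axiom, two bases $x,y$ are joined by a sequence of exchanges that removes each element of $x\setminus y$ once and adds each element of $y\setminus x$ once. Therefore $g(x)-g(y)\le D(x,y)$, and Lemma \ref{lem:extension} extends $g$ to an element of $\K_I$. Finally, the infimum in \eqref{eq:slc} is attained because the image of $\K_I$ in $L^2(\mu)$ is a polyhedron. \qed

\begin{remark}
Lemma \ref{lem:link} is an integrated curvature bound, and the corresponding pointwise Bakry--\'Emery bound is false. Take a path with $r$ edges and join its ends by two parallel edges $a,b$. On the spanning trees of this graph, let $L$ resample each tree edge at rate $1$, and let $f=x_a-x_b$. Then $Lf=-f$. The carr\'e du champ $\Gamma(f)=\frac12L(f^2)-fLf$ equals $r/3$ at the path and $5/6$ at every other tree. The path is left at rate $2r/3$, so at that tree
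\[
\Gamma_2(f)=\tfrac12L\Gamma(f)+\Gamma(f)=\Big(\frac{11}{6}-\frac r3\Big)\Gamma(f).
\]
Thus the Bakry--\'Emery curvature of bases-exchange walks is unbounded below.
\end{remark}

\section{Testing, spectral gaps and couplings}\label{sec:cons}

\subsection{Testing under an unknown distribution}

The \emph{edge test} draws $x\sim\mu$ and a uniform $i\in[n]$, and rejects if $i\in x$ and $f(x)-f(x-i)\notin I_i$. It uses one sample and two queries, needs no other knowledge of $\mu$, and never rejects an element of $\K_I$. We say that $f$ is \emph{$\varepsilon$-far} from $\K_I$ if $\mu(f\ne g)\ge\varepsilon$ for all $g\in\K_I$.

\begin{corollary}\label{cor:test}
\begin{enumerate}
\item Let $\mu$ be as in Theorem \ref{thm:general} and $I_i=[0,\infty)$. A Boolean function that is $\varepsilon$-far from $\K$ is rejected with probability at least $(1-\|R\|)\varepsilon/(4n)$.
\item Let $\mu$ and $I$ be as in Theorem \ref{thm:slc}, with all finite endpoints integers. A function $f\colon\Omega\to\{0,\dots,M\}$ that is $\varepsilon$-far from $\K_I$ is rejected with probability at least $\varepsilon/(4M^2n)$.
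\end{enumerate}
\end{corollary}

\begin{proof}
If $g\in\K_I$, then $\lfloor g+1/2\rfloor\in\K_I$, and $|f-g|\ge1/2$ wherever this rounding differs from $f$. So in both cases the squared distance from $f$ to $\K_I$ is at least $\varepsilon/4$. Let $q$ be the probability of rejection. In the first case, $c_e\le\mu(y)$ for $e=(x,y)$ gives $\en^-(f)\le nq$. In the second, the right side of \eqref{eq:slc} is at most $M^2nq$.
\end{proof}

In particular, $O(n/\varepsilon)$ samples and queries suffice to test the monotonicity of a Boolean function under an unknown log-submodular distribution. This matches the bound of \cite{GGLRS} for the uniform distribution, and should be compared with the exponential lower bound of \cite{HK} for arbitrary ones.

\subsection{The spectral gap}

Let $\gamma\in[0,1]$ be the smallest number such that
\[
\Cov_\mu(g,h)\ge-\gamma\sqrt{\Var_\mu g\,\Var_\mu h}\qquad\text{for all }g,h\in\K .
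\]
The idea of combining a directed Poincar\'e inequality with such an approximate FKG inequality is due to \cite{FFP}.

\begin{corollary}
If $\mu$ is log-submodular, then $(1-\gamma)\Var_\mu f\le\en(f)$ for all $f$.
\end{corollary}

\begin{proof}
Let $f$ have mean zero, and let $g$ and $h$ be its projections in $L^2(\mu)$ onto the closed convex cones $\K$ and $-\K$. Both have mean zero, so $\|g+h\|^2\le(1+\gamma)(\|g\|^2+\|h\|^2)$. Moreover,
\[
\|g\|^2+\|h\|^2=\langle f,g+h\rangle\le\|f\|\,\|g+h\| .
\]
Hence $\|g\|^2+\|h\|^2\le(1+\gamma)\|f\|^2$. Applying $\DPI(1)$ to $f$ and to $-f$, we get
\[
\en(f)=\en^-(f)+\en^-(-f)\ge\|f-g\|^2+\|f-h\|^2=2\|f\|^2-\|g\|^2-\|h\|^2\ge(1-\gamma)\|f\|^2 .\qedhere
\]
\end{proof}

So the Glauber dynamics of an antiferromagnet can have a small spectral gap only if two increasing observables are almost perfectly anticorrelated.

\subsection{Monotone couplings}

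Let $\mu_t$ be the tilt of $\mu$ by $e^{t|x|}$. If $\mu$ is strongly Rayleigh, its conditional laws given $|x|=k$ increase stochastically with $k$ \cite[Thm.~4.19]{BBL}. It follows that $\mu_t$ increases stochastically with $t$. For log-submodular measures, such a domination can always be realized by a coupling in which no coordinate is added faster than at rate $1$.

\begin{theorem}
Let $\mu$ be log-submodular, and suppose that $\mu_t$ is stochastically increasing for $t\in[0,T]$. Then there are random sets $X\sim\mu$, $Y\sim\mu_T$ and $Z$ such that
\[
X\subseteq Y\subseteq X\cup Z ,
\]
where $Z$ is independent of $X$ and contains each element independently with probability $1-e^{-T}$.
\end{theorem}

\begin{proof}
Assume $T>0$, fix $t\in[0,T]$, and compute $c_e$, $\Pi_i$ and $W_i$ with respect to $\mu_t$. Since $\frac{d}{dt}\E_{\mu_t}[g]=\Cov_{\mu_t}(g,|x|)$, this covariance is nonnegative for $g\in\K$. Given $f$, define $g_i$ by \eqref{eq:sweep}. By \eqref{eq:delta} and Lemma \ref{lem:repair},
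\[
\Cov_{\mu_t}(g_i-g_{i-1},|x|)=W_i(g_{i-1})\le W_i(f).
\]
As $g_n$ is increasing, summation gives $-\Cov_{\mu_t}(f,|x|)\le\sum_ec_e(d_ef)_+$ for all $f$.

The right side is the maximum of $\sum_e\lambda_e\,d_ef$ over the box $0\le\lambda_e\le c_e$. By separation, there is a point $\lambda^t$ of this box such that
\[
\frac{d}{dt}\E_{\mu_t}[f]=\sum_{e=(x,y)}\lambda^t_e\big(f(y)-f(x)\big)\qquad\text{for all }f .
\]
We take the solution of least Euclidean norm, which depends measurably on $t$. The identity is the forward equation of the chain that jumps from $x$ to $y=x+i$ at rate $\lambda^t_e/\mu_t(x)\le1$. By uniqueness for this finite linear system, the chain started from $\mu$ has law $\mu_t$ at time $t$.

Construct the chain by thinning $n$ independent Poisson clocks of rate $1$, which are independent of its initial state $X$. Let $Y$ be its state at time $T$, and let $Z$ be the set of clocks that have rung by then.
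\end{proof}

The value $1-e^{-T}$ is optimal, as one sees by taking $n=1$ and letting $\mu(x_1=1)\to1$.

\subsection{Related problems}

\paragraph*{Directed Talagrand inequality}
For the uniform measure, the inequality of \cite{KMS} controls the distance from monotonicity by the expected \emph{square root} of the number of violated edges at a point. We do not know whether it extends to all log-submodular measures. Our argument does not give this, because Lemma \ref{lem:face} needs a nonlinearity that acts on each edge separately.

\paragraph*{Entropic inequalities}
We proved \eqref{eq:entropy} only for $R=0$. It remains open whether it holds up to a constant factor when $\|R\|<1$ and the conditional marginals are bounded away from $0$ and $1$, and whether Theorem \ref{thm:slc} has an entropic counterpart.

\end{document}
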